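\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Linear Size Minors for the Spectral Subspace Sparsification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Schild~\cite{ls18} showed that a weighted graph has a reweighted minor with $O(k\log k/\eps^2)$ edges that preserves, within a factor $1\pm\eps$, the electrical energy of every demand in a given $k$-dimensional subspace. We remove the logarithm. We prove that $32k/\eps^2$ edges suffice, and we give a deterministic polynomial-time algorithm that finds a minor with $O(k/\eps^2)$ edges. In particular, the Schur complement of a planar network onto $k+1$ terminals is approximated by that of a planar network of size $O(k/\eps^2)$. The bound comes from a tradeoff between the error, the number of Steiner vertices, and the number of independent cycles, which contains the twice-Ramanujan theorem as a special case. For general graphs the order $k/\eps^2$ is optimal when $k\ge\eps^{-2}$, even if only Steiner vertices are counted.
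\end{abstract}

\section{Introduction}

Vertex sparsification asks how small a network can be made without changing the way it looks from outside. A \emph{network} $G=(V,E,c)$ is a finite connected multigraph, possibly with loops, with conductances $c_e>0$. Its Laplacian is $L_G:=\sum_e c_eb_eb_e^\top$, where $b_e$ is the signed incidence vector of $e$. A \emph{demand matrix} is a matrix $Y\in\R^{V\times k}$ whose columns sum to zero. The electrical flow that routes the demand $Yy$ has energy $y^\top Y^\top L_G^+Yy$.

A \emph{reweighted minor} $H$ of $G$ is obtained by repeatedly contracting an edge that is not a loop, deleting an edge that is not a bridge, or changing a conductance to another positive number. Let $\pi_H:\R^V\to\R^{V(H)}$ add up the coordinates of merged vertices, and define
\[
 M(H):=(\pi_HY)^\top L_H^+(\pi_HY).
\]
The spectral subspace sparsification problem seeks a reweighted minor $H$ with few edges such that
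\begin{equation}\label{eq:goal}
 (1-\eps)M(G)\preceq M(H)\preceq(1+\eps)M(G).
\end{equation}
The number of edges should depend on $k$ and $\eps$ alone.

The basic example comes from a set $T=\{t_0,\ldots,t_k\}$ of terminals. The Schur complement $\SC_G$ is the Laplacian on $T$ given by
\[
 x^\top\SC_Gx=\min\{f^\top L_Gf:f|_T=x\}.
\]
Let the columns of $Y$ be $\mathbf 1_{t_i}-\mathbf 1_{t_0}$. Then $M(H)\succ0$ exactly when $H$ keeps the terminals distinct, and in that case $M(H)^{-1}$ is $\SC_H$ with the row and column of $t_0$ removed. After all conductances of $H$ are multiplied by $1-\eps^2$, Eq.~\eqref{eq:goal} becomes
\begin{equation}\label{eq:schur}
 (1-\eps)\SC_G\preceq\SC_H\preceq(1+\eps)\SC_G.
\end{equation}
The vertices of $H$ that contain no terminal are called \emph{Steiner vertices}.

When every vertex is a terminal, this is ordinary spectral sparsification. Spielman and Srivastava~\cite{ss11} obtained $O(k\log k/\eps^2)$ edges by sampling. Batson, Spielman, and Srivastava~\cite{bss12} obtained $O(k/\eps^2)$ edges by the barrier method, and other linear-size constructions followed~\cite{alo15,rr20,lwz25,v26}. These results can be applied to $\SC_G$, but their output is in general not a minor of $G$. It need not be planar when $G$ is planar, and its edges need not correspond to anything in $G$. The same concern motivates the study of minors that preserve terminal distances~\cite{g01,knz14,cgh16}.

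Li and Schild~\cite{ls18} introduced spectral subspace sparsification and proved that minors with $O(k\log k/\eps^2)$ edges exist. They delete, contract, and reweight edges at random so that $M(H)$ is a martingale, and the logarithm comes from matrix concentration. Forster, Goranci, Liu, Peng, Sun, and Ye~\cite{fglpsy21} constructed such minors in the distributed setting, again with logarithmic losses, and used them to solve Laplacian systems. Bravo-Hermsdorff and Gunderson~\cite{bg19} used unbiased moves of the same kind for graph coarsening. To our knowledge, the bound of~\cite{ls18} has not been improved, and it has remained open whether the theorem of~\cite{bss12} extends to minors. The linear-size constructions above work with a sum of fixed rank-one matrices. Here $M(H)$ is a rational function of the conductances, and each move changes all the rank-one matrices involved.

Our approach comes from the recent work of Song and Yue~\cite{sy26} on the Kadison--Singer problem, and from the concurrent works of Ezeunala and Jiang~\cite{ej26} and Kathuria~\cite{k26}. They use a resolvent potential, derived from Lehner's formula~\cite{l99} in free probability, that holds a reservoir for the variables not yet rounded. They then show that no unfinished state is a local minimum. We build a potential of this kind on the set of all reweighted minors.

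\subsection{Our Results}

The first theorem gives minors of linear size.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}, linear size minors]\label{thm:intro-main}
For every network $G$, every demand matrix of rank $k$, and every $\eps\in(0,1)$, some reweighted minor with at most $32k/\eps^2$ edges satisfies Eq.~\eqref{eq:goal}.

More generally, let $G$ have $k+1$ terminals and let $s,q\ge0$ be integers. Some reweighted minor $H$ with at most $s$ Steiner vertices and at most $q$ independent cycles satisfies
\[
 \SC_G\preceq\SC_H\preceq\kappa\Big(\frac{s+1}k\Big)\kappa\Big(\frac{q+1}k\Big)\SC_G,
 \qquad
 \kappa(x):=\Big(\frac{\sqrt{1+x}+1}{\sqrt{1+x}-1}\Big)^2.
\]
\end{theorem}

The number $\kappa(x)$ is the twice-Ramanujan bound of~\cite{bss12} for $(1+x)k$ edges. If $G$ has no Steiner vertices, the first factor is not needed and we recover that bound. Since $H$ is a minor, it belongs to every minor-closed class that contains $G$.

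The second theorem is algorithmic. Its constant is larger, but it allows an effective dimension in place of the rank.

\begin{theorem}[Informal version of Theorem~\ref{thm:alg}, deterministic polynomial time algorithm]\label{thm:intro-alg}
For rational inputs, a deterministic polynomial-time algorithm finds a reweighted minor with $O(k/\eps^2)$ edges that satisfies Eq.~\eqref{eq:goal}. Given a positive definite matrix $Q\succeq M(G)$, it finds one with $O(D/\eps^2)$ edges that satisfies
\[
 -\eps Q\preceq M(H)-M(G)\preceq\eps Q,\qquad D:=\max\{1,\tr[Q^{-1}M(G)]\}.
\]
\end{theorem}

For sums of fixed rank-one matrices, the corresponding extension of~\cite{bss12} is due to Cohen, Nelson, and Woodruff~\cite{cnw16}. Corollary~\ref{cor:coarse} applies Theorem~\ref{thm:intro-alg} to spectral graph coarsening~\cite{l19,bg19}. It produces a small minor that preserves all Laplacian eigenvalues below a given threshold. Our algorithm is much slower than the almost-linear time randomized algorithm of~\cite{ls18}, and we leave open whether linear size can be reached at that speed.

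The third theorem shows that the size bound has the right order.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}, lower bound]
For small $\eps$ and at least $\eps^{-2}$ terminals, there are networks for which every reweighted minor satisfying Eq.~\eqref{eq:schur} has $\Omega(|T|/\eps^2)$ Steiner vertices.
\end{theorem}

We do not claim that the constant $32$ is optimal. A gap also remains when no Steiner vertex is allowed. There Theorem~\ref{thm:main} gives approximation factor less than $16(k+1)^2$, while a star forces factor $k$.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the ideas behind the two potentials. Section~\ref{sec:main} proves the tradeoff and the constant $32$. Section~\ref{sec:alg} presents the algorithm and its application to coarsening. Section~\ref{sec:lower} proves the lower bound.

\section{Technical overview}\label{sec:overview}

Section~\ref{sec:ov-moves} describes a symmetry between deletion and contraction. Section~\ref{sec:ov-potential} motivates the potential behind Theorem~\ref{thm:intro-main}, and Section~\ref{sec:ov-alg} describes the changes needed for Theorem~\ref{thm:intro-alg}. The proofs do not depend on this section.

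\subsection{Deletion and contraction as rank-one moves}\label{sec:ov-moves}

At every minor, the matrix $X=M(H)$ decomposes as $\sum_ez_ez_e^\top$ with one vector per edge. Deleting $e$ adds $z_ez_e^\top/d_e$, where the numbers $d_e\ge0$ add up to the number of independent cycles. Changing the conductance of $e$ adds a small multiple of $z_ez_e^\top$ of either sign.

The same three statements hold for $X=M(H)^{-1}$ and contraction. In that case the numbers $d_e$ add up to the number of Steiner vertices. One lemma about such families of matrices therefore handles both operations. It uses the decomposition only at the current minor, so it is harmless that the vectors change after each move.

\subsection{The potential and its reservoir}\label{sec:ov-potential}

Place barriers $l<\lambda_{\min}(X)$ and $u>\lambda_{\max}(X)$ as in~\cite{bss12}, and put
\[
 \varphi:=\tr[X(uI-X)^{-1}],\qquad\psi:=\tr[X(X-lI)^{-1}].
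\]
Suppose that $\sum_ed_e=j$ and that all edges are alike. Then one removal moves the upper barrier by a factor of about $1+1/(j-\varphi)$, and the lower barrier by a factor of about $1+1/(j+\psi)$. This is the rule for free multiplicative convolution~\cite{v87}. Multiplying these factors from count $j$ down to count $r$ predicts the final condition number
\[
 F_j=\frac ul\cdot\frac{j-\varphi}{r-\varphi}\cdot\frac{r+\psi}{j+\psi}.
\]
The last two fractions form the reservoir. Their product is at least one and shrinks as $j$ decreases. In~\cite{sy26} the reservoir is a matrix with one term for each unrounded coordinate. Ours depends only on two traces and a count, because we may choose which edge to remove.

As in~\cite{sy26}, we examine a minimizer of the potential. There the derivative in each conductance vanishes, so each edge has the same first-order effect on the two barriers. Only the higher-order effect of a removal has to be paid for. Since the reservoir is a product of fractional linear functions of $\varphi$ and $\psi$, this effect can be computed exactly. An averaging inequality then finds an edge whose removal does not raise the potential. Greedy removal guided by an inverse trace goes back at least to de Hoog and Mattheij~\cite{dm07}, who control one end of the spectrum. Stationarity in the conductances is what lets us control both ends with one edge.

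\subsection{A finite descent rule}\label{sec:ov-alg}

The algorithm does not compute a minimizer. It pairs each removal with a move in the opposite direction: delete or double, and contract or halve. These are the unbiased moves that arise from the edge splitting in~\cite{ls18}. Their mean is zero, so the first-order terms cancel on average. We evaluate them with a resolvent potential optimized over its barrier, of the type used in~\cite{alo15,sy26}, and add a reservoir for the remaining edges. Some move always lowers the total by an inverse-polynomial amount.

\section{A minor with small constant}\label{sec:main}

Section~\ref{sec:bound} states the main bound and reduces it to a removal lemma. Section~\ref{sec:moves} derives the formulas for moves on one edge. Sections~\ref{sec:potential} and~\ref{sec:variation} define the potential and study its minimizers. Section~\ref{sec:selection} proves a selection inequality, and Section~\ref{sec:descent} uses it to prove the removal lemma.

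\subsection{Main approximation bound}\label{sec:bound}

Throughout Section~\ref{sec:main}, $Y$ has rank $k\ge1$. We have $M(H)\succ0$ exactly when $\pi_HY$ has rank $k$. For such $H$, define
\[
 s(H):=|V(H)|-1-k,\qquad q(H):=|E(H)|-|V(H)|+1.
\]
Both are nonnegative, and $|E(H)|=k+s(H)+q(H)$. For a terminal set, $s(H)$ is the number of Steiner vertices. Write $\cond(X):=\lambda_{\max}(X)/\lambda_{\min}(X)$ and
\[
 \dist(H):=\cond\big(M(G)^{-1/2}M(H)M(G)^{-1/2}\big).
\]
Set $\kappa(\infty):=1$.

\begin{theorem}[Formal version of Theorem~\ref{thm:intro-main}, linear size minors]\label{thm:main}
For all $s,q\in\{0,1,2,\ldots\}\cup\{\infty\}$, there is a reweighted minor $H$ with $M(H)\succ0$, $s(H)\le s$, $q(H)\le q$, and
\[
 \dist(H)\le\kappa\Big(\frac{s+1}k\Big)\kappa\Big(\frac{q+1}k\Big).
\]
For every $\eps\in(0,1)$, some reweighted minor with at most $\lceil16k/\eps^2\rceil$ vertices and at most $32k/\eps^2$ edges satisfies Eq.~\eqref{eq:goal}.
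\end{theorem}

The proof applies the following lemma twice.

\begin{lemma}[Removal lemma]\label{lem:removal}
Let $0\le t<J$ and $m\ge1$ be integers. Let $\cF_t,\ldots,\cF_J$ be sets of positive definite $k\times k$ matrices, each closed under multiplication by positive scalars, with $I\in\cF_J$. Suppose that for every $t<j\le J$ and every $X\in\cF_j$, there are $z_1,\ldots,z_m\in\R^k$ and $d_1,\ldots,d_m\ge0$ such that:
\begin{itemize}
\item[(R1)] $\sum_iz_iz_i^\top=X$ and $\sum_id_i=j$;
\item[(R2)] $X+\gamma z_iz_i^\top\in\cF_j$ for all $i$ and all $|\gamma|\le1/2$;
\item[(R3)] $X+z_iz_i^\top/d_i\in\cF_{j-1}$ whenever $d_i>0$.
\end{itemize}
Then some $X\in\cF_t$ satisfies $\cond(X)<\kappa((t+1)/k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the quantities $a_e,\rho_e,g_e$ and the formulas of Lemma~\ref{lem:moves} below. Replacing $Y$ by $YM(G)^{-1/2}$ makes $M(G)=I$. Multiplying all conductances by $\theta>0$ divides $M(H)$ by $\theta$, so the families below are closed under scaling. We take $m:=|E(G)|$ and pad shorter lists with $z_i=0$ and $d_i=0$.

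\emph{Contraction.} If $s(G)\le s$, put $H_1:=G$. Otherwise let $\cF_j$ consist of the matrices $M(H)^{-1}$, where $H$ is a reweighted minor of $G$ with $M(H)\succ0$ and $s(H)=j$. Take $z_e:=M(H)^{-1}a_e$ and $d_e:=g_e$. Lemma~\ref{lem:moves}(a) and (c) give (R1) and (R3). Part (c) also gives (R2), with $h:=\gamma/(1-\gamma g_e)>-1$. Lemma~\ref{lem:removal} with $t=s$ and $J=s(G)$ gives a minor $H_1$ with $s(H_1)=s$ and $\dist(H_1)<\kappa((s+1)/k)$.

\emph{Deletion.} If $q(H_1)\le q$, put $H:=H_1$. Otherwise change $Y$ again so that $M(H_1)=I$. Let $\cF_j$ consist of the matrices $M(H)$, where $H$ is a reweighted minor of $H_1$ with $M(H)\succ0$ and $q(H)=j$. Take $z_e:=a_e$ and $d_e:=1-\rho_e$. Lemma~\ref{lem:moves}(a) and (b) give (R1) and (R3). Part (b) also gives (R2), with $h:=-\gamma/(1+\gamma\rho_e)>-1$. Lemma~\ref{lem:removal} with $t=q$ and $J=q(H_1)$ gives a minor $H$ with $q(H)=q$ whose distortion relative to $H_1$ is less than $\kappa((q+1)/k)$.

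Passing to a minor does not increase the number of vertices, so $s(H)\le s$. The distortion of $H$ is at most the product of the two distortions. This proves the first claim.

For the second, take $s=q:=\lceil16k/\eps^2\rceil-k-1$, so that $\sqrt{1+(s+1)/k}\ge4/\eps$. We have $\log\kappa(x)=4\artanh(1/\sqrt{1+x})$. Since $\artanh$ is convex on $[0,1)$ and vanishes at zero,
\[
 \log\dist(H)\le8\artanh(\eps/4)\le2\artanh(\eps)=\log\frac{1+\eps}{1-\eps}.
\]
A common rescaling of the conductances gives Eq.~\eqref{eq:goal}. Finally, $|V(H)|\le k+1+s$ and $|E(H)|\le k+2s\le32k/\eps^2$.
\end{proof}

With $s=0$ and $q=\infty$, the theorem removes every Steiner vertex at distortion at most
\[
 \kappa(1/k)=(\sqrt{k+1}+\sqrt k)^4<16(k+1)^2.
\]

\subsection{Moves on one edge}\label{sec:moves}

Fix a reweighted minor $H$ and write $M:=M(H)$. For each edge $e$ of $H$, define
\[
 a_e:=\sqrt{c_e}\,(\pi_HY)^\top L_H^+b_e,\qquad\rho_e:=c_eb_e^\top L_H^+b_e.
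\]
The number $\rho_e\in[0,1]$ is the leverage of $e$. It is zero exactly for loops and one exactly for bridges. The next lemma collects standard identities; compare~\cite{ls18}. Parts (a) and (b) do not require $Y$ to have full rank.

\begin{lemma}\label{lem:moves}
The following hold.
\begin{itemize}
\item[(a)] $\sum_ea_ea_e^\top=M$, $\sum_e\rho_e=|V(H)|-1$, and $\sum_e(1-\rho_e)=|E(H)|-|V(H)|+1$.
\item[(b)] Each of the following moves replaces $M$ by $M+\gamma a_ea_e^\top$:
\[
\begin{array}{ll}
 \text{multiply $c_e$ by $1+h$, where $h>-1$:}&\gamma=-h/(1+h\rho_e),\\
 \text{delete $e$, where $\rho_e<1$:}&\gamma=1/(1-\rho_e),\\
 \text{contract $e$, where $\rho_e>0$:}&\gamma=-1/\rho_e.
\end{array}
\]
\item[(c)] Suppose $M\succ0$. Put $z_e:=M^{-1}a_e$ and $g_e:=\rho_e-a_e^\top M^{-1}a_e$. Then $0\le g_e\le1$ and $\sum_eg_e=s(H)$. Multiplying $c_e$ by $1+h$ adds $\frac h{1+hg_e}z_ez_e^\top$ to $M^{-1}$. If $g_e>0$, contracting $e$ keeps $M$ positive definite and adds $z_ez_e^\top/g_e$ to $M^{-1}$.
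\end{itemize}
\end{lemma}

\begin{proof}
Write $L:=L_H$. Part (a) follows from $L^+LL^+=L^+$ and $\tr[L^+L]=|V(H)|-1$.

The first two lines of (b) are the Sherman--Morrison formula for $L+hc_eb_eb_e^\top$ on $\mathbf 1^\perp$, with $h=-1$ for deletion. For contraction, put $x:=\pi_HYy$ and use
\[
 x^\top L^+x=\max_f\{2x^\top f-f^\top Lf\}.
\]
Contracting $e$ imposes the constraint $b_e^\top f=0$. This lowers the maximum by
\[
 \frac{(b_e^\top L^+x)^2}{b_e^\top L^+b_e}=\frac{(a_e^\top y)^2}{\rho_e}.
\]

For (c), a loop has $a_e=0$ and $g_e=0$. For any other edge, $M-a_ea_e^\top/\rho_e$ is the matrix of a minor and hence is positive semidefinite. This gives $g_e\ge0$, and the matrix is positive definite exactly when $g_e>0$. By (a), $\sum_eg_e=|V(H)|-1-k$. Applying Sherman--Morrison to the formulas in (b) gives the two updates of $M^{-1}$.
\end{proof}

\subsection{Normalization, reservoir, and potential}\label{sec:potential}

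The rest of Section~\ref{sec:main} proves Lemma~\ref{lem:removal}. Write $\kappa_*:=\kappa((t+1)/k)$.

We may assume that each $\cF_j$ is closed in the positive definite cone. Indeed, let $X_n\in\cF_j$ converge to $X\succ0$. By (R1), the associated vectors and numbers are bounded, so they converge along a subsequence. The limits satisfy (R1)--(R3) for the closures of the families. Here $X+\gamma z_iz_i^\top\succ0$ for $|\gamma|\le1/2$ because $z_iz_i^\top\preceq X$. The conclusion of the lemma is a strict inequality, so it passes from the closure of $\cF_t$ back to $\cF_t$.

Let $r\in(t,t+1)$ be a real number, fixed in Lemma~\ref{lem:initial}. For $X\succ0$, $u>\lambda_{\max}(X)$, and $0<l<\lambda_{\min}(X)$, define
\begin{align*}
 \varphi&:=\tr[X(uI-X)^{-1}]=u\tr[(uI-X)^{-1}]-k,\\
 \psi&:=\tr[X(X-lI)^{-1}]=l\tr[(X-lI)^{-1}]+k.
\end{align*}
Both are positive. Call $(X,u,l)$ \emph{admissible} if also $\varphi<r$. This is an open condition, and every $X\succ0$ belongs to an admissible triple. For $t+1\le j\le J$, put $\nu:=j-r>0$ and define
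\begin{equation}\label{eq:potential}
 F_j(X,u,l):=\frac ul\cdot\frac{j-\varphi}{r-\varphi}\cdot\frac{r+\psi}{j+\psi}
 =\frac ul\cdot\frac{1+\nu/(r-\varphi)}{1+\nu/(r+\psi)}\ge\frac ul.
\end{equation}
Let $\mu_j$ be the infimum of $F_j$ over admissible triples with $X\in\cF_j$. Each $\cF_j$ is nonempty by (R1) and (R3), so $\mu_j$ is finite.

\begin{lemma}\label{lem:initial}
If $r$ is sufficiently close to $t+1$, then $\mu_J<\kappa_*$.
\end{lemma}

\begin{proof}
Put $y:=\sqrt{1+(t+1)/k}$, and take $X=I$, $u=y/(y-1)$, and $l=y/(y+1)$. Then $\varphi=k(y-1)$ and $\psi=k(y+1)$. At the value $r=t+1=k(y^2-1)$, we have $r-\varphi=ky(y-1)>0$ and $r+\psi=ky(y+1)$. At that value,
\[
 F_J(I,u,l)=\Big(\frac{y+1}{y-1}\Big)^2\cdot\frac{J-\varphi}{J+\psi}<\kappa_*.
\]
Both strict inequalities persist when $r$ is decreased slightly.
\end{proof}

\subsection{Minimizers and variation formulas}\label{sec:variation}

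Given an admissible triple with $X\in\cF_j$, let $z_i,d_i$ be as in (R1)--(R3). Define $U:=(uI-X)^{-1}$ and $W:=(X-lI)^{-1}$, and put
\[
\begin{array}{llll}
 A:=j-\varphi,&B:=r-\varphi,&\alpha_i:=z_i^\top Uz_i,&w_i:=\dfrac{\nu}{AB}\,u\,z_i^\top U^2z_i,\\[3mm]
 A':=j+\psi,&B':=r+\psi,&\beta_i:=z_i^\top Wz_i,&w_i':=\dfrac{\nu}{A'B'}\,l\,z_i^\top W^2z_i.
\end{array}
\]
The quantities in the first row do not involve $l$. We have $A-B=A'-B'=\nu$, and (R1) gives
\begin{equation}\label{eq:sums}
 \sum_i(d_i-\alpha_i)=A,\qquad\sum_i(d_i+\beta_i)=A'.
\end{equation}
Replace $X$ by $X+\gamma z_iz_i^\top$ and keep $u,l$ fixed. If $\gamma\alpha_i<1$, the spectrum stays below $u$. If $\gamma\beta_i>-1$, it stays above $l$. Under these respective conditions, Sherman--Morrison gives the new traces
\begin{equation}\label{eq:update}
 \varphi_{\rm new}=\varphi+\frac{AB}\nu\cdot\frac{\gamma w_i}{1-\gamma\alpha_i},\qquad
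 \psi_{\rm new}=\psi-\frac{A'B'}\nu\cdot\frac{\gamma w_i'}{1+\gamma\beta_i}.
\end{equation}

The infimum $\mu_j$ may be reached only in the limit where the lower barrier meets the spectrum. The next lemma covers both possibilities.

\begin{lemma}\label{lem:minimizer}
For $t+1\le j\le J$, there are $X\in\cF_j$ and $u>\lambda_{\max}(X)$ with $\varphi<r$ and $\sum_iw_i=1$, such that one of the following holds.
\begin{itemize}
\item[(i)] For some $0<l<\lambda_{\min}(X)$, we have $\mu_j=F_j(X,u,l)$ and $w_i'=w_i$ for all $i$.
\item[(ii)] $\mu_j=uA/(B\lambda_{\min}(X))$.
\end{itemize}
\end{lemma}

\begin{proof}
The potential is unchanged when $X,u,l$ are multiplied by a common positive scalar. Take a minimizing sequence with $u=1$. By Eq.~\eqref{eq:potential}, $l$ stays away from zero. The same equation gives
\[
 F_j\ge\frac{1+\nu/(r-\varphi)}{1+\nu/r},
\]
so $r-\varphi$ stays away from zero. Also, $\varphi<r$ forces $\lambda_{\max}(X)<r/(1+r)$. A subsequence therefore converges to $(X,1,l)$ with $X\in\cF_j$, $\lambda_{\max}(X)<1$, $\varphi<r$, and $0<l\le\lambda_{\min}(X)$.

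If $l<\lambda_{\min}(X)$, the limit is admissible and attains $\mu_j$. By (R2), we may vary $X$ in the direction $z_iz_i^\top$ with either sign. We have
\[
 \frac{\partial\log F_j}{\partial\varphi}=\frac\nu{AB},\qquad
 \frac{\partial\log F_j}{\partial\psi}=\frac\nu{A'B'}.
\]
By Eq.~\eqref{eq:update}, the derivative of $\log F_j$ at $\gamma=0$ is $w_i-w_i'$. It must vanish, which gives (i).

If $l=\lambda_{\min}(X)$, then $\psi\to\infty$ along the sequence, which gives (ii).

In both cases $u$ is a local minimizer of $u(j-\varphi)/(r-\varphi)$ for the fixed matrix $X$. In case (i) this is immediate. In case (ii), let $l'\uparrow\lambda_{\min}(X)$ in the inequality $F_j(X,u',l')\ge\mu_j$, for $u'$ near $u$. Since $\partial\varphi/\partial u=-\tr[XU^2]$, the logarithmic derivative in $u$ gives
\[
 \frac1u=\frac\nu{AB}\tr[XU^2].
\]
By (R1), this is the identity $\sum_iw_i=1$.
\end{proof}

\subsection{A selection inequality}\label{sec:selection}

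The same index must work for both barriers. The following consequence of the concavity of the harmonic mean supplies one.

\begin{lemma}\label{lem:selection}
Let $0<A<A'$. Suppose that $w_i\ge0$, $p_i\in\R$, and $p_i'\ge0$ have sums $1$, $A$, and $A'$, respectively, and that $p_i'>0$ whenever $p_i>0$. Then some index $i$ satisfies $p_i>0$ and
\[
 \frac{w_i}{p_i}-\frac{w_i}{p_i'}\le\frac1A-\frac1{A'}.
\]
\end{lemma}

\begin{proof}
Put $\Delta:=1/A-1/A'>0$ and $\theta:=A/A'$, so that $1-\theta=A\Delta$. Suppose the inequality fails for every $i$ with $p_i>0$. For each such $i$, we have $w_i>0$ and $1/p_i>1/p_i'+\Delta/w_i$. Cauchy--Schwarz gives
\[
 1\le\Big(\frac1{p_i'}+\frac\Delta{w_i}\Big)\Big(\theta^2p_i'+(1-\theta)^2\frac{w_i}\Delta\Big).
\]
Hence $p_i<\theta^2p_i'+(1-\theta)^2w_i/\Delta$. At least one $p_i$ is positive, so
\[
 A\le\sum_{i:p_i>0}p_i<\theta^2A'+\frac{(1-\theta)^2}\Delta=A^2\Big(\frac1{A'}+\Delta\Big)=A.
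\]
This is a contradiction.
\end{proof}

\subsection{Removal without increasing the potential}\label{sec:descent}

We now show that the reservoir pays for one removal.

\begin{lemma}\label{lem:descent}
For $t+2\le j\le J$, we have $\mu_{j-1}\le\mu_j$.
\end{lemma}

\begin{proof}
Here $\nu>1$, and hence $A'>A>1$. Take $X,u$ from Lemma~\ref{lem:minimizer}, and define
\[
 p_i:=\frac{\nu(d_i-\alpha_i)-Aw_i}{\nu-1}.
\]
By Eq.~\eqref{eq:sums} and $\sum_iw_i=1$, we have $\sum_ip_i=A$.

Suppose $p_i>0$. Then $d_i>\alpha_i\ge0$. By (R3), the matrix $X_i:=X+z_iz_i^\top/d_i$ belongs to $\cF_{j-1}$, and its spectrum is below $u$. Eq.~\eqref{eq:update} with $\gamma=1/d_i$ gives
\[
 r-\varphi_{\rm new}=B-\frac{ABw_i}{\nu(d_i-\alpha_i)}=\frac{B(\nu-1)p_i}{\nu(d_i-\alpha_i)}>0.
\]
Since $X_i\succeq X$, the triple $(X_i,u,l)$ is admissible for every $0<l<\lambda_{\min}(X)$. Using $j-1-r=\nu-1$ and $B+\nu=A$, we obtain
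\begin{equation}\label{eq:upper}
 \frac{j-1-\varphi_{\rm new}}{r-\varphi_{\rm new}}
 =1+\frac{\nu(d_i-\alpha_i)}{Bp_i}
 =1+\frac{(\nu-1)p_i+Aw_i}{Bp_i}
 =\frac AB\Big(1-\frac1A+\frac{w_i}{p_i}\Big).
\end{equation}

\emph{Case (i) of Lemma~\ref{lem:minimizer}.} Use the value of $l$ given there, so that $w_i'=w_i$. Define
\[
 p_i':=\frac{\nu(d_i+\beta_i)-A'w_i}{\nu-1}.
\]
By Eq.~\eqref{eq:sums}, $\sum_ip_i'=A'$. Since $l\|W\|\le l\tr[W]\le\psi\le B'$,
\[
 A'w_i=\frac\nu{B'}\,l\,z_i^\top W^2z_i\le\nu\beta_i.
\]
Thus $p_i'\ge\nu d_i/(\nu-1)\ge0$, and $p_i'>0$ whenever $p_i>0$. For such an index, Eq.~\eqref{eq:update} gives
\[
 r+\psi_{\rm new}=\frac{B'(\nu-1)p_i'}{\nu(d_i+\beta_i)}.
\]
The calculation in Eq.~\eqref{eq:upper} then gives
\[
 \frac{j-1+\psi_{\rm new}}{r+\psi_{\rm new}}=\frac{A'}{B'}\Big(1-\frac1{A'}+\frac{w_i}{p_i'}\Big).
\]
Dividing the two identities yields
\begin{equation}\label{eq:ratio}
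 \frac{F_{j-1}(X_i,u,l)}{F_j(X,u,l)}=\frac{1-1/A+w_i/p_i}{1-1/A'+w_i/p_i'}.
\end{equation}
The denominator on the right is positive. Lemma~\ref{lem:selection} supplies an index for which the ratio is at most one.

\emph{Case (ii) of Lemma~\ref{lem:minimizer}.} The positive $p_i$ have sum at least $A$, and $\sum_iw_i=1$. Hence some index has $p_i>0$ and $w_i/p_i\le1/A$. For this index, the left side of Eq.~\eqref{eq:upper} is at most $A/B$. Also $(r+\psi_{\rm new})/(j-1+\psi_{\rm new})\le1$, because $j-1>r$. Therefore
\[
 \mu_{j-1}\le F_{j-1}(X_i,u,l)\le\frac{uA}{Bl}
 \qquad\text{for every }0<l<\lambda_{\min}(X).
\]
Letting $l\uparrow\lambda_{\min}(X)$ gives $\mu_{j-1}\le\mu_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
Lemmas~\ref{lem:initial} and~\ref{lem:descent} give $\mu_{t+1}<\kappa_*$. Choose an admissible triple with $X\in\cF_{t+1}$ and $F_{t+1}(X,u,l)<\kappa_*$. By Eq.~\eqref{eq:sums},
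\[
 \sum_i(d_i-\alpha_i)=t+1-\varphi>0,
\]
so some index has $d_i>\alpha_i$. The matrix $X+z_iz_i^\top/d_i$ belongs to $\cF_t$, and its spectrum lies in $(l,u)$. By Eq.~\eqref{eq:potential}, its condition number is less than $u/l\le F_{t+1}(X,u,l)<\kappa_*$.
\end{proof}

\section{Deterministic construction}\label{sec:alg}

Section~\ref{sec:alg-bound} states the guarantee and the algorithm. Section~\ref{sec:alg-potential} defines its moves and its potential, and Section~\ref{sec:alg-descent} proves that a descent move exists. Section~\ref{sec:alg-bits} bounds the running time. Section~\ref{sec:alg-coarse} gives the application to coarsening.

\subsection{Size and running-time bound}\label{sec:alg-bound}

In this section, $Y$ has $k$ columns and arbitrary rank.

\begin{theorem}[Formal version of Theorem~\ref{thm:intro-alg}, deterministic polynomial time algorithm]\label{thm:alg}
Let $G$, $Y$, $\eps\in(0,1)$, and a positive definite matrix $Q\succeq M(G)$ be rational. Put $D:=\max\{1,\tr[Q^{-1}M(G)]\}$. Algorithm~\ref{alg:main} returns a reweighted minor $H$ with at most $\lceil5400D/\eps^2\rceil$ edges such that
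\[
 -\eps Q\preceq M(H)-M(G)\preceq\eps Q.
\]
Its number of bit operations is polynomial in the input length. Each conductance of $H$ is the original conductance of that edge times an integer power of two.
\end{theorem}

If $Y$ has rank $k$, the choice $Q=M(G)$ gives $D=k$ and Eq.~\eqref{eq:goal}. The two moves of an edge and the function $\Psi$ in the algorithm are defined in Section~\ref{sec:alg-potential}.

\begin{algorithm}[!htb]
\caption{Deterministic construction of a spectral minor}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{SpectralMinor}{$G,Y,Q,\eps$}\Comment{Theorem~\ref{thm:alg}}
 \State Set $H\gets G$, $\delta\gets\eps/3$, and $m_*\gets\lceil600D/\delta^2\rceil$.
 \While{$|E(H)|>m_*$}
  \State Set $\xi\gets D/(\delta|E(H)|^2)$.
  \State List the $2|E(H)|$ minors $H'$ obtained from $H$ by one move.
  \State Evaluate $\Psi(H',u)$ for each $H'$ and each feasible $u\in[\delta,4\delta]\cap(\delta+\xi\mathbb Z)$.
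  \State Replace $H$ by a minor $H'$ that attains the smallest value.\Comment{Lemma~\ref{lem:alg-descent}}
 \EndWhile
 \State\Return $H$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Paired moves and the potential}\label{sec:alg-potential}

For the analysis, replace $Y$ by $YQ^{-1/2}$. Then $Q=I$, $M(G)\preceq I$, and $\tr[M(G)]\le D$. We assume $|E(G)|>m_*$, since otherwise there is nothing to prove.

An edge with $\rho_e\le1/2$ may be deleted or have its conductance doubled. An edge with $\rho_e>1/2$ may be contracted or have its conductance halved. Put $\theta:=\min\{\rho_e,1-\rho_e\}$. By Lemma~\ref{lem:moves}(b), each move adds $\gamma a_ea_e^\top$ to $M(H)$. The removal has $|\gamma|=1/(1-\theta)$. The reweighting has $|\gamma|=1/(1+\theta)$ and the opposite sign.

As a proof device, choose the removal with probability $p:=(1-\theta)/2$ and the reweighting otherwise. Then
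\begin{equation}\label{eq:moments}
 p\ge\frac14,\qquad|\gamma|\le2,\qquad\E[\gamma]=0,\qquad
 \E[\gamma^2]=\frac1{1-\theta^2}\le\frac43\le\frac{16}3p.
\end{equation}

For a minor $H$ with $m\ge m_*$ edges, put $X:=M(H)-M(G)$. Call $u$ \emph{feasible} if $u\ge\delta$ and $u>\|X\|$. For such $u$, define $Z:=X/u$, $R_\pm:=(I\mp Z)^{-1}$, and
\begin{align}
 \Phi&:=\tr[R_++R_--2I]=2\tr[Z^2(I-Z^2)^{-1}],\notag\\
 \Psi(H,u)&:=u+\frac\delta D\big(\Phi+\tr[M(H)]\big)+\delta\Big(1-\frac{m_*}m\Big).\label{eq:psi}
\end{align}
The last term is the reservoir. All three terms are nonnegative. Let $\Psi(H)$ be the minimum of $\Psi(H,u)$ over feasible $u$. It is attained, since $\Psi(H,u)$ tends to infinity as $u\to\infty$, and also as $u\downarrow\|X\|$ when $\|X\|\ge\delta$. Taking $u=\delta$ at $H=G$ gives
\begin{equation}\label{eq:psi-bounds}
 \Psi(G)\le3\delta,\qquad\|M(H)-M(G)\|\le\Psi(H).
\end{equation}

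\subsection{Strict descent}\label{sec:alg-descent}

\begin{lemma}\label{lem:alg-descent}
Suppose $H$ has $m>m_*$ edges and $\Psi(H)\le3\delta$. Put $\xi:=D/(\delta m^2)$. Then some move gives a minor $H'$ with $\Psi(H')\le\Psi(H)-11\xi$.
\end{lemma}

\begin{proof}
Let $u$ attain $\Psi(H)$, and write $M:=M(H)$. Eq.~\eqref{eq:psi} gives
\[
 \delta\le u\le3\delta,\qquad\Phi+\tr[M]\le2D,\qquad\|M\|\le1+u\le2.
\]
The derivative of $\Psi(H,u)$ in $u$ is nonnegative at the minimizer. Since
\[
 \frac{\partial\Phi}{\partial u}=-\frac4u\tr[Z^2(I-Z^2)^{-2}],
\]
this gives
\begin{equation}\label{eq:stationary}
 \tr[Z^2(I-Z^2)^{-2}]\le\frac{uD}{4\delta}\le\frac{3D}4.
\end{equation}

\emph{Choosing the edge.} Define
\[
 \alpha_e:=a_e^\top(R_++R_-)a_e,\qquad\omega_e:=a_e^\top(R_+^2+R_-^2)a_e.
\]
For $|y|<1$,
\[
 \frac1{1-y}+\frac1{1+y}=2+\frac{2y^2}{1-y^2},\qquad
 \frac1{(1-y)^2}+\frac1{(1+y)^2}\le2+\frac{6y^2}{(1-y^2)^2}.
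\]
Apply these to $Z$. By Lemma~\ref{lem:moves}(a) and Eq.~\eqref{eq:stationary},
\[
 \sum_e\alpha_e\le2\tr[M]+\|M\|\Phi\le4D,\qquad
 \sum_e\omega_e\le2\tr[M]+6\|M\|\cdot\frac{3D}4\le13D.
\]
Some edge therefore has $\alpha_e/(4D)+\omega_e/(13D)\le2/m$. For this edge, the AM--GM inequality gives
\begin{equation}\label{eq:light}
 \alpha_e\le\frac{8D}m,\qquad\alpha_e\omega_e\le\frac{52D^2}{m^2}.
\end{equation}

\emph{The cost of a move.} Apply the random move to $e$, keeping $u$ fixed. Put $\tau:=\gamma/u$. Then
\[
 |\tau|\alpha_e\le\frac{16D}{\delta m}\le\frac12,
\]
so $u$ remains feasible. By Sherman--Morrison, $\tr[R_\pm]$ changes by
\[
 \frac{\pm\tau\,a_e^\top R_\pm^2a_e}{1\mp\tau\,a_e^\top R_\pm a_e}
 \le\pm\tau\,a_e^\top R_\pm^2a_e+2\tau^2(a_e^\top R_\pm^2a_e)(a_e^\top R_\pm a_e).
\]
The terms linear in $\tau$ have mean zero, and so does the change in $\tr[M]$. By Eqs.~\eqref{eq:moments} and~\eqref{eq:light}, the middle term of Eq.~\eqref{eq:psi} increases in expectation by at most
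\[
 \frac\delta D\cdot\frac{2\E[\gamma^2]}{\delta^2}\cdot\frac{52D^2}{m^2}\le\frac{1664}3p\xi\le555p\xi.
\]

\emph{The gain from the reservoir.} With probability $p$ the edge is removed. The reservoir then decreases by
\[
 \frac{\delta m_*}{m(m-1)}\ge600\xi.
\]
Hence $\E[\Psi(H',u)]\le\Psi(H)-45p\xi\le\Psi(H)-11\xi$. One of the two moves is at least as good as this average.
\end{proof}

\subsection{Evaluation and bit complexity}\label{sec:alg-bits}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We show that each iteration lowers $\Psi(H)$ by at least $10\xi$. By Eq.~\eqref{eq:psi-bounds} and induction, we may assume $\Psi(H)\le3\delta$.

Let $H'$ be the minor from Lemma~\ref{lem:alg-descent}. Its optimal $u$ lies in $[\delta,3\delta]$. Since $\xi\le\delta$, rounding this $u$ up to the grid gives a feasible point in $[\delta,4\delta]$. The function $\Phi$ is nonincreasing in $u$, so the rounding costs at most $\xi$. The smallest value found by the algorithm is thus at most $\Psi(H)-10\xi$. This value is an upper bound on the potential of the chosen minor.

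Put $m_0:=|E(G)|$. Always $\xi\ge D/(\delta m_0^2)$, and the potential is nonnegative. There are therefore at most $m_0^2$ iterations. Each move removes at most one edge, so the algorithm stops with $m_*=\lceil5400D/\eps^2\rceil$ edges. Eq.~\eqref{eq:psi-bounds} gives error at most $3\delta=\eps$.

It remains to bound the cost of an iteration. There are at most $2m_0$ candidate minors and at most $1+m_0^2$ grid points. The matrix $Q^{-1/2}$ is never formed. In the original coordinates, put $X:=M(H')-M(G)$. A point $u\ge\delta$ is feasible exactly when $uQ\pm X\succ0$. In that case
\[
 \Phi=u\tr[Q(uQ-X)^{-1}]+u\tr[Q(uQ+X)^{-1}]-2k,
\]
and the trace term in Eq.~\eqref{eq:psi} is $\tr[Q^{-1}M(H')]$. Every conductance is an input conductance times $2^i$ with $|i|\le m_0^2+1$. The leverages and these quantities can therefore be computed afresh at each iteration, by exact elimination on rational matrices of polynomial bit length.
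\end{proof}

\subsection{Coarsening with eigenvalue guarantees}\label{sec:alg-coarse}

Give the $n$ vertices of $G$ positive masses $\sigma_v$ that sum to one. A minor $H$ inherits the masses $\pi_H\sigma$. Let $\lambda_1(H)\le\lambda_2(H)\le\cdots$ be the positive eigenvalues of the problem
\[
 L_Hf=\lambda\diag(\pi_H\sigma)f,
\]
and set $\lambda_j(H):=\infty$ for $j\ge|V(H)|$.

\begin{corollary}\label{cor:coarse}
Let $\Lambda>0$, $\eps\in(0,1)$, and
\[
 D:=\max\Big\{1,\sum_{j=1}^{n-1}\frac\Lambda{\Lambda+\lambda_j(G)}\Big\}.
\]
For rational inputs, one can find in deterministic polynomial time a reweighted minor $H$ with $O(D/\eps^2)$ edges such that
\[
 \Big|\frac1{\lambda_j(H)}-\frac1{\lambda_j(G)}\Big|\le\eps\Big(\frac1{\lambda_j(G)}+\frac1\Lambda\Big),\qquad1\le j<n.
\]
In particular, the reciprocal of every eigenvalue $\lambda_j(G)\le\Lambda$ is preserved within a factor $1\pm2\eps$.
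\end{corollary}

\begin{proof}
Put $S:=\diag(\sigma)$, and let $Y$ have columns $\mathbf 1_v-\sigma$ for $v\in V$. Then
\[
 (\pi_HY)S(\pi_HY)^\top=\diag(\pi_H\sigma)-(\pi_H\sigma)(\pi_H\sigma)^\top.
\]
This is the variance form of the masses on $H$. Hence the nonzero eigenvalues of $S^{1/2}M(H)S^{1/2}$ are the numbers $1/\lambda_j(H)$ with $j<|V(H)|$.

Apply Theorem~\ref{thm:alg} with $Q:=M(G)+\Lambda^{-1}S^{-1}$. The trace $\tr[Q^{-1}M(G)]$ is the sum in the statement. Conjugate the resulting inequality by $S^{1/2}$ and compare the $j$th largest eigenvalues.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

We use one Steiner vertex for each triple in a system where no two triples share a pair. Cheung, Goranci, and Henzinger~\cite{cgh16} used graphs of this kind for terminal distances. Here the error is detected by the Frobenius norm.

\begin{theorem}[Formal version of the lower bound]\label{thm:lower}
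Let $0<\eps\le1/8$, and let $n$ be an integer with $3n\ge\eps^{-2}$. There is a network with $|T|=3n$ terminals such that every reweighted minor that keeps the terminals distinct and satisfies Eq.~\eqref{eq:schur} has at least $|T|/(243\eps^2)$ Steiner vertices. It therefore has at least that many edges.
\end{theorem}

\begin{proof}
Put $\Delta:=\lfloor1/(27\eps^2)\rfloor$. Then $2\le\Delta\le n/2$ and $\Delta\ge2/(81\eps^2)$. Let $T:=\mathbb Z_n\times\{1,2,3\}$, and consider the $n\Delta$ triples
\[
 \{(x,1),(x+y,2),(x+2y,3)\},\qquad x\in\mathbb Z_n,\quad0\le y<\Delta.
\]
Each terminal lies in $\Delta$ triples, and each pair of terminals lies in at most one. For every triple, add a new center joined to its three terminals by edges of conductance $3$. The resulting network $G$ is connected, because $\Delta\ge2$.

Eliminating a center produces a triangle with unit conductances. Thus $\SC_G$ has entry $-1$ at every pair contained in a triple. A triangle Laplacian is at most three times the coordinate projection onto its vertices, so $\|\SC_G\|\le3\Delta$.

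Let $H$ be a minor as in the statement, with $s$ Steiner vertices. No two centers are adjacent, and no two terminals are merged. Hence each center either remains a vertex by itself or is merged into one of its three terminals. It follows that $\SC_H$ is a sum of Laplacians, one supported on each triple.

If a center is merged into a terminal, its triple contributes nothing to the entry for the other two terminals. No other triple contains that pair, so this entry of $\SC_H$ is zero. There are $n\Delta-s$ merged centers. Therefore
\[
 2(n\Delta-s)\le\|\SC_H-\SC_G\|_F^2\le3n\|\SC_H-\SC_G\|^2\le27n\eps^2\Delta^2\le n\Delta.
\]
This gives $s\ge n\Delta/2\ge|T|/(243\eps^2)$. Since $H$ is connected, it has at least $s$ edges.
\end{proof}

Finally, we verify the claim about stars made in the introduction. Let $G$ be a star with $k+1$ terminal leaves and equal conductances. All diagonal entries of $\SC_G$ are equal. A minor with distinct terminals and no Steiner vertex is a star centered at one terminal, with conductances $c_1,\ldots,c_k$. Its Laplacian has diagonal entries $\sum_ic_i$ and $c_1,\ldots,c_k$. Its distortion is therefore at least $\sum_ic_i/\min_ic_i\ge k$.

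\end{document}
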